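\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pfend}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{\bf A Short Construction of a Finitely Presented Orderable Group
with Insoluble Word Problem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnote{2020 AMS Classification: 20F10, 06F15, 20F60.}}

\begin{abstract}
We give a short proof, assuming only the Novikov--Boone theorem, that the word
problem can be insoluble in a finitely presented two-sided orderable group.
\end{abstract}

\section{Introduction}

A group is {\it right-orderable} if it has a total order that is invariant
under right multiplication. It is ({\it two-sided}) {\it orderable} if it has a
total order that is invariant under multiplication on both sides. Finitely
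presented right-orderable groups with insoluble word problem were found in
\cite{BGGS} and \cite{BG09}. Starting from such a group, Bludov and Glass
\cite{BG10} settled the two-sided case, using basic commutators, a topological
completion and an analysis of free generators inside that completion. We give a
direct proof of their result.

\begin{theorem}[Bludov and Glass]\label{main}
Some finitely presented two-sided orderable group has insoluble word problem.
\end{theorem}

We start from an {\it arbitrary} finitely presented group $F/N$, with $F$ free.
Take symbols $s_f,t_f$ $(f\in F)$ and make $s_f$ commute with $t_g$ whenever
$Nf=Ng$. This defines a graph group $A(\Gamma)$. A direct product $Q$ of two
free groups permutes the symbols by left and right translation of their
subscripts, and our group is $G=A(\Gamma)\rtimes Q$. Translations preserve a
two-sided order on $F$, and this makes $G$ orderable. The elements $s_f$ and
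$t_1$ commute exactly when $f\in N$, so $G$ inherits an insoluble word problem
from $F/N$. Finally, all the relations $[s_f,t_g]=1$ are conjugate under $Q$,
and this leads to a finite presentation.

As in \cite{BG10}, we order an infinitely generated normal subgroup by first
ordering its generators, and we detect $N$ by a commutator. There, however, the
generators are indexed by cosets of $N$, so $F/N$ has to be right ordered. Here
$N$ determines only the edges of $\Gamma$, and only the vertices need an order.

The tools are known ones. Lemma~\ref{Mih} is due to Mihailova \cite{Mih}.
Lemma~\ref{ord} is a form of the theorem of Duchamp and Thibon \cite{DT} that
graph groups are orderable. Our $G$ is a graph-wreath product in the sense of
Kropholler and Martino \cite{KM}, and its finite presentability is an instance
of their criterion, which extends one of Cornulier \cite{Co}. The contribution
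of this note is the choice of the graph and the action. We prove all that we
use, apart from the existence of a finitely presented group with insoluble word
problem.

\section{Preliminaries (Groups)}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Groups act on the right.
\medskip

Let $\Gamma$ be a graph, possibly infinite, without loops. The {\it graph
group} (or right-angled Artin group) $A(\Gamma)$ is generated by the vertices
of $\Gamma$, subject to $[v,w]=1$ for each edge $\{v,w\}$. Automorphisms of
$\Gamma$ induce automorphisms of $A(\Gamma)$. If distinct vertices $v,w$ are
not joined, then killing all other vertices maps $A(\Gamma)$ onto the free
group on $v,w$. Hence {\it distinct vertices commute only if they are joined}.
\medskip

Throughout, $F$ is the free group on $x_1,\dots,x_m$, and $N$ is the normal
closure in $F$ of elements $u_1,\dots,u_n$. We will use
\medskip

{\bf The Novikov--Boone Theorem} (\cite{No}, \cite{Bo}) {\it One can choose $m$
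and $u_1,\dots,u_n$ so that no algorithm decides which words in
$x_1^{\pm1},\dots,x_m^{\pm1}$ represent elements of $N$.}
\medskip

Let $B$ be the free group on $b_1,\dots,b_{m+n}$. Define homomorphisms
$\varphi,\psi:B\to F$ by
$$\varphi(b_i)=\psi(b_i)=x_i\quad(1\le i\le m),\qquad
\varphi(b_{m+j})=u_j,\quad\psi(b_{m+j})=1\quad(1\le j\le n).$$

\begin{lemma}\label{Mih}
$\{(\varphi(b),\psi(b))\mid b\in B\}=\{(f,g)\in F\times F\mid Nf=Ng\}$.
\end{lemma}

{\it Proof}: Both sides are subgroups of $F\times F$. The left side is
generated by the pairs $(x_i,x_i)$ and $(u_j,1)$, which lie in the right side.
Conversely, the left side contains $(g,g)$ for all $g\in F$, hence every
$(u_j^g,1)$, and hence $N\times\{1\}$. So it contains
$(f,g)=(fg^{-1},1)(g,g)$ whenever $Nf=Ng$. \pfend

\section{Preliminaries (Orderability)}

To give a two-sided order on a group is to give a set of {\it positive}
elements that is closed under products and conjugation, omits $1$, and contains
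exactly one of $a,a^{-1}$ for each $a\ne1$.

If $A$ and $Q$ are two-sided ordered and $Q$ acts on $A$ by order-preserving
automorphisms, then $A\rtimes Q$ has the two-sided {\it lexicographic order}:
an element is positive if its image in $Q$ is positive or if it is a positive
element of $A$. This applies in particular to direct products.
\medskip

The next proof uses the Magnus expansion, which Droms extended from free groups
to graph groups. For its injectivity we follow the account in \cite{W},
Section~4.

\begin{lemma}\label{ord}
Let the vertices of a graph $\Gamma$ be totally ordered. Then $A(\Gamma)$ has a
two-sided order that is invariant under every order-preserving automorphism of
$\Gamma$. In particular, free groups are orderable.
\end{lemma}

{\it Proof}: A {\it monomial} is a word in the vertices (without inverses),
taken up to interchanges of consecutive letters that are joined in $\Gamma$.
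Its {\it degree} is its length. Monomials multiply by concatenation. Let $R$ be
the ring of formal series $r_0+r_1+\cdots$, where $r_d$ is a finite integer
combination of monomials of degree $d$. For each vertex $v$, the series $1+v$
is a unit, and $v\mapsto1+v$ defines a homomorphism $\mu$ from $A(\Gamma)$ to
the group of units of $R$. Every $\mu(a)$ has constant term $1$.

Let $a\ne1$, and write $a=v_1^{e_1}\cdots v_k^{e_k}$ with the $v_i$ vertices
and $k$ as small as possible. Then
$$\mu(a)=\sum_{j_1,\dots,j_k\ge0}\binom{e_1}{j_1}\cdots\binom{e_k}{j_k}\,
v_1^{j_1}\cdots v_k^{j_k}.$$
No word for the monomial $v_1\cdots v_k$ has two equal consecutive letters:
otherwise the same interchanges, applied to the powers $v_i^{e_i}$, would let
us reduce $k$. So $v_1^{j_1}\cdots v_k^{j_k}=v_1\cdots v_k$ forces every
$j_i\le1$, and then every $j_i=1$ by degree. Thus $v_1\cdots v_k$ has
coefficient $e_1\cdots e_k\ne0$ in $\mu(a)$, and $\mu(a)\ne1$.

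Let $L(a)$ be the non-zero homogeneous part of $\mu(a)-1$ of least degree.
Totally order the monomials of each degree by comparing their lexicographically
least words. Call $a$ {\it positive} if the least monomial occurring in $L(a)$
has positive coefficient.

Multiplying out series gives $L(a^{-1})=-L(a)$ and $L(a^c)=L(a)$ for all
$c\in A(\Gamma)$. Suppose that $a$ and $c$ are positive. If $L(a)$ and $L(c)$
have different degrees, then $L(ac)$ is the one of smaller degree. If they have
the same degree, then the least monomial of $L(a)+L(c)$ has positive
coefficient, and $L(ac)=L(a)+L(c)$. In both cases $ac$ is positive. So we have
a two-sided order.

An order-preserving automorphism $\alpha$ of $\Gamma$ permutes the monomials of
each degree and preserves their order. Since $L(a^\alpha)=L(a)^\alpha$, it
sends positive elements to positive elements. Free groups arise when $\Gamma$
has no edges. \pfend

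\section{The construction: the group $G$.}

Let $\Gamma$ be the graph with distinct vertices $s_f,t_f$ $(f\in F)$ whose
edges are the pairs $\{s_f,t_g\}$ with $Nf=Ng$. The group $Q:=B\times F$ acts
on the vertices by
\begin{equation}\label{act}
s_f^{\,bh}=s_{\varphi(b)^{-1}fh},\qquad t_f^{\,bh}=t_{\psi(b)^{-1}fh}
\qquad(b\in B;\ f,h\in F).
\end{equation}
Since $\varphi(b)$ and $\psi(b)$ have the same image in $F/N$, this is an
action by automorphisms of $\Gamma$. Define
$$G:=A(\Gamma)\rtimes Q.$$
Put $s:=s_1$ and $t:=t_1$, where $1$ is the identity of $F$. Then $s_f=s^f$ and
$t_f=t^f$, so $G$ is generated by $x_1,\dots,x_m,b_1,\dots,b_{m+n},s,t$.

\begin{proposition}\label{p1}
$G$ has a two-sided order.
\end{proposition}

{\it Proof}: By Lemma~\ref{ord}, we may fix two-sided orders on $F$ and $B$,
and hence on $Q$. Order the vertices $s_f$ by their subscripts, do the same for
the $t_f$, and put every $s_f$ below every $t_g$. The action (\ref{act})
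preserves this order, because the order on $F$ is two-sided. By
Lemma~\ref{ord}, $A(\Gamma)$ has a $Q$-invariant two-sided order. Now order $G$
lexicographically. \pfend

\begin{proposition}\label{p2}
If the word problem is insoluble in $F/N$, then it is insoluble in $G$.
\end{proposition}

{\it Proof}: For $f\in F$, we have $[s^f,t]=1$ in $G$ if and only if $s_f$ and
$t_1$ are joined in $\Gamma$, that is, if and only if $f\in N$. \pfend

\section{A finite presentation for $G$.}

\begin{proposition}\label{p3}
On the generators $x_1,\dots,x_m,b_1,\dots,b_{m+n},s,t$, the group $G$ is
defined by the finitely many relations
\begin{gather}
[x_i,b_k]=1\qquad(1\le i\le m;\ 1\le k\le m+n),\label{r1}\\
[s,b_k\varphi(b_k)]=[t,b_k\psi(b_k)]=1\qquad(1\le k\le m+n),\label{r2}\\
[s,t]=1.\label{r3}
\end{gather}
\end{proposition}

{\it Proof}: Let $\tilde G$ be the group with this presentation. The relations
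hold in $G$, so there is a natural homomorphism $\tilde G\to G$. We construct
its inverse.

By (\ref{r1}), there is a natural homomorphism $Q\to\tilde G$; we denote
elements of $Q$ and their images by the same letters. The maps
$b\mapsto b\varphi(b)$ and $b\mapsto b\psi(b)$ are homomorphisms from $B$ to
$Q$. So (\ref{r2}) shows that, in $\tilde G$, $s$ commutes with $b\varphi(b)$
and $t$ commutes with $b\psi(b)$ for every $b\in B$. That is,
$s^b=s^{\varphi(b)^{-1}}$ and $t^b=t^{\psi(b)^{-1}}$. Since $B$ commutes with
$F$, it follows that
\begin{equation}\label{act2}
(s^f)^{bh}=s^{\varphi(b)^{-1}fh},\qquad(t^f)^{bh}=t^{\psi(b)^{-1}fh}
\qquad(b\in B;\ f,h\in F).
\end{equation}

If $Nf=Ng$, then Lemma~\ref{Mih} gives $b\in B$ with $\varphi(b)=f^{-1}$ and
$\psi(b)=g^{-1}$. By (\ref{r3}),
$$[s^f,t^g]=[s^b,t^b]=[s,t]^b=1\quad\hbox{in }\tilde G.$$
Hence $s_f\mapsto s^f$, $t_f\mapsto t^f$ defines a homomorphism
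$A(\Gamma)\to\tilde G$. By (\ref{act}) and (\ref{act2}), it combines with
$Q\to\tilde G$ to give a homomorphism $G\to\tilde G$. Both composites of our
two maps fix the listed generators, so the maps are mutually inverse. \pfend

Choose $F/N$ by the Novikov--Boone Theorem. Then Propositions~\ref{p1},
\ref{p2} and \ref{p3} prove Theorem~\ref{main}.

\section{An embedding theorem.}

Bludov and Glass also drew the following conclusion from their construction. It
is not needed for Theorem~\ref{main}, but our two lemmas give a short proof of
it too. The group $P$ below is Miller's \cite{Mil}; we use it as a substitute
for the Rips construction \cite{R}.

\begin{theorem}[Bludov and Glass]
Suppose that $H=F/N$ is right-orderable. Let $T$ be the free group on
$\{t_z\mid z\in H\}$, with $F$ acting by right translation of subscripts. Then
$T\rtimes F$ is a subgroup of a finitely presented orderable group.
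\end{theorem}

{\it Proof}: Let $E$ be the free group on $q,x_1,\dots,x_m$. Let $B$ act on $E$
by fixing $F$ pointwise and putting $q^b=\varphi(b)\,q\,\psi(b)^{-1}$. Then
$P:=E\rtimes B$ is finitely presented.

Order $E$ as in the proof of Lemma~\ref{ord}, with $q$ as the least letter. For
$b\in B$, the linear part of $\mu(q^b)$ is $q+\ell$, where $\ell$ is a linear
combination of the $x_i$. Substituting $q+\ell$ for $q$ adds to each monomial
only greater monomials of the same degree. So, for $1\ne a\in E$, this
substitution leaves the least term of $L(a)$ unchanged, and it turns $L(a)$
into $L(a^b)$. Thus $B$ preserves the order on $E$, and $P$ is orderable.

The natural map $F\to H$ extends to a homomorphism $\pi:P\to H$ that kills
$K:=\langle q,B\rangle$. By Lemma~\ref{Mih}, $K$ contains $fqf^{-1}$ for all
$f\in F$, so $P=KF$. By the same lemma, $K$ contains $uq$ for all $u\in N$, so
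$N\le K$. Hence $\ker\pi=K$.

Let $P$ act on $T$ by $t_z^{\,p}=t_{z\pi(p)}$. Then $T\rtimes P$ contains
$T\rtimes F$. A right order on $H$ gives a $P$-invariant order on the basis of
$T$, so $T\rtimes P$ is orderable by Lemma~\ref{ord}. Finally, consider the
finitely presented group
$$\langle P,\,t;\ [t,q]=[t,b_1]=\dots=[t,b_{m+n}]=1\rangle.$$
It maps to $T\rtimes P$ by $t\mapsto t_1$ and the identity on $P$. Since $t$
centralises $\ker\pi$, the conjugate $t^p$ depends only on $\pi(p)$. So
$t_{\pi(p)}\mapsto t^p$ and the identity on $P$ define an inverse map. \pfend

\end{document}
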